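# A short proof that all exploration trees give the same conformal loop ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Werner and Wu proved that, for $\kappa\in(8/3,4]$, all of Sheffield's asymmetric exploration trees construct the same loop ensemble $\mathrm{CLE}_\kappa$. They also showed that $\mathrm{CLE}_4$ has a conformally invariant uniform exploration. We give a direct proof of both results. It rests on one inequality: expectations of suitable CLE observables are Lipschitz in the logarithm of the conformal radius of the domain. This replaces the approximation of driving functions and the analysis near disconnection times.

## 1. Introduction

Fix $\kappa\in(8/3,4]$. Sheffield [Sh] built random collections of loops from branching $\mathrm{SLE}_\kappa(\kappa-6)$ processes. His tree depends on a boundary root and on an asymmetry parameter: a skewness $\beta\in[-1,1]$ if $\kappa<4$, or a drift $\mu\in\mathbb R$ if $\kappa=4$. A priori it traces only *quasi-loops*, which might fail to be continuous at their starting point.

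Sheffield and Werner [SW] proved that the *symmetric* tree ($\beta=0$ or $\mu=0$) produces $\mathrm{CLE}_\kappa$, the ensemble of outer boundaries of outermost Brownian loop-soup clusters. Building on this, Werner and Wu [WW] proved the following two theorems.

**Theorem 1.** *For every root and every value of $\beta$ or $\mu$, the quasi-loops traced by the tree are almost surely simple loops, and they form a $\mathrm{CLE}_\kappa$.*

**Theorem 2.** *Let $\kappa=4$. The uniform branches towards different points (defined in Section 5) can be coupled so that they agree, with the same clock, until their targets are separated. The loops they discover form a $\mathrm{CLE}_4$. The law of the process $(\mathbf D_u)_{u\ge0}$ of unexplored sets is Möbius invariant, with no time change.*

**Previous proofs.** The proof in [WW] approximates the driving function by functions that jump after each long excursion, and proves convergence by $L^2$ estimates for compensated Bessel integrals. This does not imply convergence of the domains that get cut off. A second approximation therefore stops just before each disconnection, and a diagonal limit is taken. The uniform exploration requires two further limits.

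To my knowledge this has remained the standard proof of Theorem 1; see for instance [MSW2]. Later work describes the explorations in more detail using the Gaussian free field [MSW1, WaW, ASW]. The distance to the boundary given by Theorem 2 has recently been extended to a metric [KKMT].

**What is new.** The theorems are those of [WW], and the proof is new. It uses the same background from [Sh, SW] as [WW] does, and no result of [WW]. Let $h(D)$ be the expectation of a Lipschitz function of the log conformal radii of finitely many loops of a CLE in $D$. There are three steps.

1. The function $h$ is Lipschitz in the log conformal radii of $D$, even when $D$ is disconnected (Lemma 3).
2. Conformal radii change only while loops are being traced, so the same is true of $h$. The motion of the root between loops and the disconnection times contribute nothing (Lemma 4).
3. The mean effect of one loop on $h$ does not depend on the exploration. It is zero for the symmetric tree, so it is always zero (Lemma 5).

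The argument treats all $\beta$, all $\mu$ and the uniform exploration together. It never uses the formula for the principal value in the driving function.

Lemma 3 is a quantitative form of a known trick: nested random domains whose conformal radii have the same law are equal (see e.g. [ACSW, Appendix A]). Combining martingale observables with induction on marked points is a standard scheme; see [MW].

## 2. Background

### Conformal radius

All open sets below lie in the upper half-plane $\mathbb H$ and have simply connected components. For $z\in D$, let $e^{-r_D(z)}$ be the conformal radius at $z$ of the component containing $z$. Put $r_D(z)=\infty$ for $z\notin D$. The function $r_D$ is continuous on $D$, and for conformal $\phi$,
$$r_{\phi(D)}(\phi(w))=r_D(w)-\log|\phi'(w)|.\tag{1}$$
We use three classical facts.

- *Schwarz.* If $z\in D'\subset D$, then $r_{D'}(z)\ge r_D(z)$, with equality only if the components containing $z$ coincide.
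- *Koebe.* For $z\in D$, $\ \frac14e^{-r_D(z)}\le \operatorname{dist}(z,\partial D)\le e^{-r_D(z)}$.
- *Carathéodory.* If domains $D_k$ decrease and $D=(\bigcap_k D_k)^\circ$, then $r_{D_k}(z)\uparrow r_D(z)\le\infty$.

### Results of Sheffield and Werner

A *bubble* is an unoriented simple loop $\gamma\subset\overline{\mathbb H}$ that meets $\mathbb R$ at exactly one point, its root. Write $\operatorname{int}\gamma$ and $\operatorname{ext}\gamma$ for the bounded and unbounded components of $\mathbb H\setminus\gamma$.

An excursion $e$ of the Bessel process of dimension $3-8/\kappa$ generates a bubble rooted at $0$, through the Loewner driving function
$$\sqrt\kappa\,e(t)-\frac2{\sqrt\kappa}\int_0^t\frac{ds}{e(s)}.$$
Let $\nu$ be the image of the Itô excursion measure under this map, and $\nu_x$ its translate by $x\in\mathbb R$. We take the following from [SW]. For (S2) see also [SWW, §2.3] and [Zh].

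**(S1) Loop soup.** Fix one loop soup in $\mathbb H$, of the intensity corresponding to $\kappa$. Let $U(D)$ be the union of the interiors of the outer boundaries of the outermost clusters formed by the loops contained in $D$. These boundaries are disjoint simple loops, and they form independent $\mathrm{CLE}_\kappa$'s in the components of $D$. Their law is conformally invariant, and each given point of $D$ lies in $U(D)$ almost surely. By construction, $D'\subset D$ implies $U(D')\subset U(D)$.

**(S2) Bubble measure.** The measure $\nu$ is invariant under reflection in the imaginary axis. Put $\alpha=8/\kappa-1\in[1,2)$. For Möbius maps $\Phi$ of $\mathbb H$ with $\Phi(x)\neq\infty$,
$$\Phi_*\nu_x=|\Phi'(x)|^\alpha\,\nu_{\Phi(x)}.$$
With $\|\gamma\|=\max_{w\in\gamma}|w|$, the mass $\nu(\|\gamma\|>s)$ is a finite constant times $s^{-\alpha}$. For $w\in\mathbb H$ we have $\nu(w\in\operatorname{int}\gamma)>0$ and $\nu(w\in\gamma)=0$.

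**(S3) Symmetric tree.** The symmetric tree produces a $\mathrm{CLE}_\kappa$.

### Sheffield's trees

We recall the construction of [Sh], in the form described in [WW, §2.2]. Let $X$ be a Bessel process of dimension $3-8/\kappa$ started at $0$, whose excursions receive independent signs of mean $\beta$ (mean $0$ if $\kappa=4$). The chordal Loewner chain $(g_t)$ is driven by
$$W=\sqrt\kappa\,X-\frac{2}{\sqrt\kappa}\,I.$$
Here $I_t$ is a principal value of $\int_0^t ds/X_s$, plus a local time term proportional to $\mu$ if $\kappa=4$. The process $I$ is continuous and adapted, starts at $0$, and satisfies $dI=dt/X$ during each excursion. Each excursion therefore traces a conformal image of a bubble. These images are the quasi-loops.

The *branch towards* $z\in\mathbb H$ concatenates finitely many conformal images of such chains. It changes its chordal target at positive stopping times at which $X=0$, so that $z$ is not cut off. It ends when a quasi-loop surrounds $z$. Let $V(z)$ be the domain surrounded by this quasi-loop.

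In the tree, two branches agree until their targets are separated, and are conditionally independent afterwards. Any two sets $V(z)$ are equal or disjoint. The branching rule and the strong Markov property of each branch give:

**(M)** Follow the branches towards $z_1,\dots,z_n$ up to a stopping time, no later than their first separation, at which no loop is in progress. Given the past, the points not yet surrounded are explored by independent trees, one in each unexplored component containing some of them. Each is the image of the original tree under a conformal map determined by the past.

Trees with other roots are Möbius images of the tree rooted at $0$. Since CLE is Möbius invariant, it suffices to treat the root $0$.

## 3. Explorations preserve CLE expectations

### Explorations

Let $N=\int\nu_x\,m(dx)$, where $m$ is $\delta_0$ or Lebesgue measure. Let $(\gamma_u)_{u\ge0}$ be a Poisson point process with intensity $du\otimes N$, in a filtration satisfying the usual conditions. At times without a bubble, put $\operatorname{int}\gamma_u=\emptyset$ and $\operatorname{ext}\gamma_u=\mathbb H$. The compensation formula [Be, §0.5] says that
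$$\mathbb E\sum_u H_u(\gamma_u)=\mathbb E\int du\int H_u(\gamma)\,N(d\gamma)$$
for predictable $H$ that is nonnegative or absolutely integrable. The sum is over the arrival times.

An **exploration** consists of a finite stopping time $\tau$ and a predictable family of conformal bijections $\phi_u:\mathbb H\to D_u$, $0\le u\le\tau$, with two properties. Write
$$V_u=\phi_u(\operatorname{int}\gamma_u),\qquad D_u^+=\phi_u(\operatorname{ext}\gamma_u).$$

**(E1)** $D_0=\mathbb H$, and $D_v\subset D_u^+$ whenever $u<v$.

**(E2)** For all $u\le\tau$ and $w\in D_u$,
$$r_{D_u}(w)-r_{\mathbb H}(w)=\sum_{v<u}\big(r_{D_v^+}(w)-r_{D_v}(w)\big).$$

*Each branch of each of Sheffield's trees is an exploration with $N=\nu$.* To see this, index the excursions of $X$ by local time $u$. Changing the sign of an excursion reflects its bubble, so by (S2) the bubbles have intensity $du\otimes\nu$ for every $\beta$.

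Let $t$ be the first time at which the local time reaches $u$. Set $\phi_u=g_t^{-1}(\cdot+W_t)$, composed with the changes of target made before $t$. This family is adapted and left-continuous, and it satisfies (E1).

By Loewner's equation, the log conformal radius at $w$ is absolutely continuous in $t$ as long as $w$ is not swallowed. The zero set of $X$ is Lebesgue-null, so the total increment is the sum of the increments over the excursions. This is (E2).

### Marked points

Fix a finite set $Z=\{z_1,\dots,z_n\}\subset\mathbb H$. Given an exploration, define
$$J=\{u\le\tau:Z\subset D_u\},\qquad \sigma=\sup J,\qquad V=\bigcup_{u\in J}V_u,\qquad D=\Big(\bigcap_{u\in J}D_u^+\Big)^{\circ}.$$
The set $J$ is predictable and equals $[0,\sigma]$ or $[0,\sigma)$. In the second case almost surely no bubble arrives at $\sigma$, because $[0,\sigma]\setminus J$ is predictable and Lebesgue-null. We call $(V,D)$ the **outcome**. At time $\sigma$, the set $V$ has been surrounded and the possibly disconnected set $D$ is unexplored.

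Fix $F:\mathbb R^n\to[0,1]$ with $|F(x)-F(y)|\le\sum_j|x_j-y_j|$. Such functions determine laws on $\mathbb R^n$. For disjoint open sets $V,D$ with $Z\subset V\cup D$, put
$$h(V,D)=\mathbb E\,F\big((r_{V\cup U(D)}(z_j))_{j\le n}\big),$$
where the expectation is over the loop soup only. If $Z\subset D$, this does not depend on $V$, and we write $h(D)$. Also put $R(D)=\sum_jr_D(z_j)$.

**Lemma 3.** *If $Z\subset D'\subset D$, then $|h(D')-h(D)|\le R(D')-R(D)$.*

*Proof.* Fix $z\in Z$. Let $Y=r_{U(D)}(z)$, $Y'=r_{U(D')}(z)$ and $a=r_{D'}(z)-r_D(z)$. By (1) and conformal invariance, $Y'$ has the law of $Y+a$. By the monotonicity in (S1), $Y'\ge Y$. Hence
$$\mathbb E|Y'-Y|=\int_{\mathbb R}\big(\mathbb P(Y\le s)-\mathbb P(Y'\le s)\big)\,ds=\int_{\mathbb R}\mathbb P(s-a<Y\le s)\,ds=a.$$
Sum over $z\in Z$ and use the Lipschitz property of $F$. ∎

### The effect of one bubble

Let $\phi$ be a conformal map of $\mathbb H$ into itself whose image contains $Z$, and let $w_j=\phi^{-1}(z_j)$. For bubbles avoiding the $w_j$, hence for $N$-almost every bubble, define
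$$\Delta(\phi,\gamma)=h\big(\phi(\operatorname{int}\gamma),\phi(\operatorname{ext}\gamma)\big)-h\big(\phi(\mathbb H)\big).$$
Put $A_N(\phi)=\int\Delta(\phi,\gamma)\,N(d\gamma)$.

Let $c_w(\gamma)=\min\{1,\ r_{\operatorname{ext}\gamma}(w)-r_{\mathbb H}(w)\}$, which equals $1$ if $w\notin\operatorname{ext}\gamma$. Lemma 3, formula (1) and the bound $|\Delta|\le1$ give
$$|\Delta(\phi,\gamma)|\le\sum_jc_{w_j}(\gamma).\tag{2}$$

If $\|\gamma\|=s$, then $\operatorname{ext}\gamma$ contains $\mathbb H\cap\{|w|>s\}$, which $w+s^2/w$ maps onto $\mathbb H$. For $|w|>s$ this gives $c_w(\gamma)\le\log\frac{|w|^2+s^2}{|w|^2-s^2}$. Therefore
$$c_w(\gamma)\le\min\{1,\ 3\|\gamma\|^2/|w|^2\}.\tag{3}$$
The right side is $\nu$-integrable because $\alpha<2$.

Möbius maps act transitively on pairs $(x,w)\in\mathbb R\times\mathbb H$, and $c_{\Phi(w)}(\Phi(\gamma))=c_w(\gamma)$. By (S2), the ratio $\nu_x(c_w)/\nu_x(w\in\operatorname{int}\gamma)$ is thus a finite constant $K$, independent of $x$ and $w$. Integrating over $x$ gives
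$$N(c_w)=K\,N(w\in\operatorname{int}\gamma)\qquad\text{for all }w\in\mathbb H.\tag{4}$$

**Lemma 4.** *The outcome of any exploration satisfies $Z\subset V\cup D$ almost surely, and*
$$\mathbb E\,h(V,D)-h(\mathbb H)=\mathbb E\int_JA_N(\phi_u)\,du.$$

*Proof.* By compensation and (S2), almost surely no bubble $\gamma_u$ with $u\in J$ passes through a point $\phi_u^{-1}(z_j)$. The sets $V_u$ are disjoint, so (4) and compensation give
$$\mathbb E\sum_{u\in J}c_{\phi_u^{-1}(z_j)}(\gamma_u)=K\,\mathbb E\,\#\{u\in J:z_j\in V_u\}\le K.\tag{5}$$
Put $\Delta_u=\Delta(\phi_u,\gamma_u)$. By (2), $\mathbb E\sum_{u\in J}|\Delta_u|\le nK$.

Let $D_*=(\bigcap_{u\in J}D_u)^\circ$. By (E2) and Carathéodory's theorem,
$$R(D_*)-R(\mathbb H)=\sum_{u<\sigma}\big(R(D_u^+)-R(D_u)\big).\tag{6}$$
Each term is finite, since $Z\subset D_u^+$ for $u<\sigma$. By (5), the terms truncated at $1$ have a finite sum. So (6) is finite, and $Z\subset D_*$.

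Take arrival times $u_1<\dots<u_k<\sigma$ and consider the inclusions
$$\mathbb H\supset D_{u_1},\qquad D_{u_1}^+\supset D_{u_2},\qquad\dots,\qquad D_{u_k}^+\supset D_*.\tag{7}$$
Apply Lemma 3 to each of them and add:
$$\Big|h(D_*)-h(\mathbb H)-\sum_i\Delta_{u_i}\Big|\le R(D_*)-R(\mathbb H)-\sum_i\big(R(D_{u_i}^+)-R(D_{u_i})\big).$$
By (6), the right side tends to $0$ as the $u_i$ exhaust the arrival times before $\sigma$. Thus $h(D_*)-h(\mathbb H)=\sum_{u<\sigma}\Delta_u$.

If $\sigma\notin J$, then $D=D_*$. If $\sigma\in J$, then $D_*=D_\sigma$, $D=D_\sigma^+$ and $Z\subset V_\sigma\cup D$, so that $h(V,D)=h(D_*)+\Delta_\sigma$. In both cases
$$h(V,D)-h(\mathbb H)=\sum_{u\in J}\Delta_u.$$
Take expectations and use the compensation formula. ∎

**Lemma 5.** *The function $A_N$ vanishes identically. Consequently $\mathbb E\,h(V,D)=h(\mathbb H)$ for every exploration.*

*Proof.* Since $A_{\nu_x}(\phi)=A_\nu(\phi(\cdot+x))$, it suffices to treat $N=\nu$. Put $b_j=\log|\phi'(w_j)|$. By (1) and conformal invariance,
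$$\Delta(\phi,\gamma)=\mathbb EF\big((r_{\operatorname{int}\gamma\,\cup\, U(\operatorname{ext}\gamma)}(w_j)-b_j)_j\big)-\mathbb EF\big((r_{U(\mathbb H)}(w_j)-b_j)_j\big).$$
This formula has two consequences. First, $\phi$ can be absorbed into $Z$ and $F$, so it suffices to prove $A_\nu(\mathrm{id})=0$ for all $Z$ and $F$.

Second, $A_\nu(\phi)\to A_\nu(\mathrm{id})$ when all $w_j\to z_j$ and $b_j\to0$. Indeed, if $\gamma$ avoids $Z$, then both random open sets in the formula contain $Z$ almost surely. Bounded convergence gives $\Delta(\phi,\gamma)\to\Delta(\mathrm{id},\gamma)$, and (2) and (3) provide a $\nu$-integrable dominating function.

Suppose that $A_\nu(\mathrm{id})>0$, and run the branch of the *symmetric* tree towards $z_1$. Since $W$ is continuous, $\phi_u\to\mathrm{id}$ locally uniformly as $u\downarrow0$. Hence the stopping time
$$\rho=\inf\{u:\ u\notin J\ \text{ or }\ A_\nu(\phi_u)\le0\}$$
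is almost surely positive. For the exploration stopped at $\rho$, Lemma 4 gives $\mathbb E\,h(V,D)>h(\mathbb H)$.

On the other hand, by (M) and (S3), $h(V,D)$ is the conditional expectation of $F\big((r_{V(z_j)}(z_j))_j\big)$ given the past at time $\rho$. By (S3) again, its mean is $h(\mathbb H)$. This is a contradiction.

Replacing $F$ by $1-F$ excludes $A_\nu(\mathrm{id})<0$. ∎

## 4. Proof of Theorem 1

We first check that a complete branch does split the marked points.

**Lemma 6.** *If $z_1\in V_\tau$, then no component of $D$ contains all of $Z$.*

*Proof.* If $\tau\in J$, then $z_1\in V$, so $z_1\notin D$. Otherwise let $\Omega$ be the union of the $D_u$ over $u\in[0,\tau]\setminus J$. This is a simply connected domain with $z_1\in\Omega\subset D$. By (E2) and Carathéodory's theorem,
$$r_\Omega(z_1)\le\inf_{u\in[0,\tau]\setminus J}r_{D_u}(z_1)=r_{\mathbb H}(z_1)+\sum_{v\in J}\big(r_{D_v^+}(z_1)-r_{D_v}(z_1)\big)=r_D(z_1).$$
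By Schwarz's lemma, $\Omega$ is the component of $D$ containing $z_1$. It is a monotone union of sets that do not contain the finite set $Z$, so it does not contain $Z$. ∎

Fix any of Sheffield's trees. We prove by induction on $n$ that, for all $z_1,\dots,z_n$,
$$\big(r_{V(z_j)}(z_j)\big)_{j\le n}\ \overset{d}{=}\ \big(r_{U(\mathbb H)}(z_j)\big)_{j\le n}.\tag{8}$$
By (1), this statement transfers to conformal images of the tree. The case $n=0$ is empty.

For $n\ge1$, let $(V,D)$ be the outcome of the branch towards $z_1$. By Lemma 6, each component of $D$ contains fewer than $n$ marked points. So (M) and the induction hypothesis give the first equality below, and Lemma 5 gives the second:
$$\mathbb E\,F\big((r_{V(z_j)}(z_j))_j\big)=\mathbb E\,h(V,D)=h(\mathbb H).$$
This proves (8).

It remains to recover the loops from their radii. Let $Q\subset\mathbb H$ be any countable dense set. By Koebe's theorem, each of our open sets $O$ satisfies
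$$O=\bigcup_{q\in Q}B\big(q,\tfrac14e^{-r_O(q)}\big).$$
Thus (8) shows that $\bigcup_{q\in Q}V(q)$ has the law of $U(\mathbb H)$. Its components are the sets $V(q)$, so these have the joint law of the interiors of the corresponding CLE loops.

In particular, each $V(q)$ is a Jordan domain. For the branch towards $q$, the map $\phi_\tau:\operatorname{int}\gamma_\tau\to V(q)$ therefore extends to a homeomorphism of the closures. So the quasi-loop is the simple loop $\partial V(q)$. ∎

## 5. Proof of Theorem 2

Let $\kappa=4$, so that $\alpha=1$, and let $M=\int_{\mathbb R}\nu_x\,dx$. By (S2) and a change of variables, $M$ is Möbius invariant. Using rotations about $i$, we get for every $z\in\mathbb H$
$$M(z\in\operatorname{int}\gamma)=\nu(i\in\operatorname{int}\gamma)\int_{\mathbb R}\frac{dx}{1+x^2}\in(0,\infty).$$
Section 4 will identify the loops without further work. What remains is to construct the process and check its invariance.

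### Infinite compositions

Let $\mathcal S_z$ be the set of conformal maps $f$ of $\mathbb H$ into itself with $f(z)=z$ and $f'(z)>0$. The quantity
$$a(f)=-\log f'(z)=r_{f(\mathbb H)}(z)-r_{\mathbb H}(z)\ge0$$
is additive under composition.

**Lemma 7.** *Let $(f_v)_{v<u}$ be maps in $\mathcal S_z$ with $\sum_v a(f_v)<\infty$.*

*(i) The compositions $f_{v_1}\circ\dots\circ f_{v_k}$, with $v_1<\dots<v_k$, converge locally uniformly as the finite index set increases. The limit $\phi$ lies in $\mathcal S_z$, and $a(\phi)=\sum_v a(f_v)$.*

*(ii) Suppose that $\psi\in\mathcal S_z$ has $a(\psi)=\sum_v a(f_v)$. Suppose also that for all $v_1<\dots<v_k$ it factors as $p_0\circ f_{v_1}\circ p_1\circ\dots\circ f_{v_k}\circ p_k$ with all $p_i\in\mathcal S_z$. Then $\psi=\phi$.*

*Proof.* Conjugate to the unit disc with $z=0$, and fix $s<1$. Each $f\in\mathcal S_z$ maps $\{|w|\le s\}$ into itself and is $(1-s)^{-1}$-Lipschitz there. The function $1-f(w)/w$ has nonnegative real part, and its value at $0$ is $1-e^{-a(f)}\le a(f)$. The Herglotz representation therefore gives $|f(w)-w|\le2a(f)/(1-s)$ for $|w|\le s$.

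Hence deleting a factor $f$ from a finite composition changes the composition by at most $2a(f)/(1-s)^2$ on $\{|w|\le s\}$. The Cauchy criterion and Hurwitz's theorem give (i). For (ii), delete the factors $p_i$, and note that $\sum_i a(p_i)=a(\psi)-\sum_i a(f_{v_i})$ tends to $0$. ∎

### Uniform branches

Take a Poisson point process $(\gamma_u)$ with intensity $du\otimes M$. Let $\tau$ be the first time at which $z\in\operatorname{int}\gamma_u$. For $v<\tau$, let $f_v\in\mathcal S_z$ have image $\operatorname{ext}\gamma_v$. By (4), $M(c_z)<\infty$, so $\sum_{v<\tau}a(f_v)<\infty$ almost surely.

The **uniform branch towards $z$** is the family $(\phi_u)_{u\le\tau}$, where $\phi_u$ is the composition of $(f_v)_{v<u}$ given by Lemma 7. This is the definition in [WW].

*It is an exploration.* It is adapted and left-continuous, and by construction it satisfies (E1), and (E2) at the point $z$. Now let $w\in D_u$. For domains $D_u\subset O'\subset O$, the difference of Green's functions $G_O-G_{O'}$ is nonnegative and harmonic in each variable on $D_u\times D_u$. On the diagonal it equals $r_{O'}-r_O$. Harnack's inequality in each variable gives
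$$0\le r_{O'}(w)-r_O(w)\le C\,\big(r_{O'}(z)-r_O(z)\big),$$
where $C$ depends only on $D_u$, $z$ and $w$. Apply this to the inclusions (7), with $D_u$ in place of $D_*$, and add. As the $u_i$ exhaust the arrival times before $u$, the sum of the right sides tends to $0$. This is (E2) at $w$.

*It is Möbius covariant.* For a Möbius map $\Phi$, the process $(\Phi(\gamma_u))$ again has intensity $du\otimes M$. It generates the branch $(\Phi\circ\phi_u\circ\Phi^{-1})$ towards $\Phi(z)$. Uniform branches, with their clocks, are therefore well defined in every simply connected domain.

*It is target independent.* The idea of this step, to transform the bubbles by predictable Möbius maps, comes from [WW]. Take $Z=\{z,w\}$. For $u\in J$, let $\psi_u\in\mathcal S_w$ have image $D_u$, and put $\Theta_u=\psi_u^{-1}\circ\phi_u$. For $u\notin J$, put $\Theta_u=\mathrm{id}$.

The Möbius maps $\Theta_u$ are predictable and preserve $M$. The point process $\tilde\gamma_u=\Theta_u(\gamma_u)$ therefore has compensator $du\otimes M$. By Watanabe's characterization [IW, §II.6], it is Poisson with this intensity. Use it to build the uniform branch $(\tilde\phi_u)$ towards $w$, with factors $\tilde f_v\in\mathcal S_w$.

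Fix $u\in J$. For $v<u$, the map $\psi_v\circ\tilde f_v$ has image $D_v^+$. By (E1), $\psi_u$ factors as in Lemma 7(ii), with
$$p_0=\psi_{v_1},\qquad p_i=(\psi_{v_i}\circ\tilde f_{v_i})^{-1}\circ\psi_{v_{i+1}},\qquad v_{k+1}=u.$$
By (E2) at $w$, we have $a(\psi_u)=\sum_{v<u}a(\tilde f_v)$. Hence $\tilde\phi_u=\psi_u$.

So the two branches have the same sets $D_u$ and $V_u$ at every time $u\in J$. By Lemma 6, neither branch has both targets in its domain at any later time.

### The uniform tree

Given a finite set $Z$, run the branch towards one of its points during $J$. By target independence, the law of $(D_u,V_u)_{u\in J}$ does not depend on the point chosen. Then repeat the procedure independently in each component of $D$ that meets $Z$, with the clock continuing from $\sigma$. By Lemma 6 this recursion terminates.

By the strong Markov property of $(\gamma_u)$, a branch whose target lies in $D$ continues after $\sigma$ as a fresh branch in the component containing that target. An extra restart therefore does not change its law. By induction on $|Z|$, the joint laws just defined are consistent as $Z$ varies, and their one-point marginals are the uniform branches. Kolmogorov's extension theorem gives a tree with any countable dense set $Q$ of targets.

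The proof in Section 4 used only that each branch is an exploration ending with its target in $V_\tau$, and that (M) holds at time $\sigma$. Both hold here, so the loops form a $\mathrm{CLE}_4$.

Finally, let $\mathbf D_u$ be the union of the domains $D_u^q$ of the branches with $q\in Q$ and $u\le\tau^q$. Enlarging $Q$ does not change this process. Indeed, each domain $D_u^{q'}$ is open, so it contains some $q\in Q$, and then $D_u^{q'}=D_u^q$. The law of $(\mathbf D_u)$ therefore does not depend on $Q$.

A Möbius map $\Phi$ sends the tree with targets $Q$ to a tree with targets $\Phi(Q)$ and the same clock. Hence $(\Phi(\mathbf D_u))_{u\ge0}$ has the law of $(\mathbf D_u)_{u\ge0}$. ∎

The same invariance holds jointly for the loops and their discovery times $\tau^q$. These times are the conformally invariant distances to the boundary introduced in [WW].
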